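\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\ff}{\mathbf f}
\newcommand{\mm}{\mathbf m}
\newcommand{\pers}{\mathsf{pers}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\midp}{\mathsf{mid}}

\title{Sharp Bounds for Approximating Functions on\\ Persistence Diagrams Using Template Functions}
\author{Claude}
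\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perea, Munch and Khasawneh proved that every continuous function on a compact set of persistence diagrams is a uniform limit of polynomials in template features. Their theorem bounds neither the number of templates nor the degree. We determine the first up to constant factors and the second exactly. Suppose that the points of persistence greater than $t$ lie in a bounded region, and that in each diagram they occupy at most $P$ cells of a grid of mesh $t$. Then $8P+1$ fixed templates suffice to approximate every $1$-Lipschitz function within $t$. With a continuous outer function this needs no compactness and no bound on the number of points. On compact sets the outer function can be a polynomial of explicitly bounded degree, at an arbitrarily small additional error. The order $P$ is optimal, even for templates adapted to the target. On a compact set closed under deleting points, the worst-case error of degree $k$ is exactly one quarter of the largest $(k+1)$-st persistence. For diagrams with at most $s^{-a}$ points of persistence greater than $s$, the optimal number of templates for accuracy $\varepsilon$ has order $\varepsilon^{-\min\{a,\,2a/(a+1)\}}$.
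\end{abstract}

\section{Introduction}

Supervised learning asks for an approximation to an unknown function from a class of models simple enough to be fitted. A density theorem says that the class is large enough in principle. To choose a model one also needs to know how its size must grow with the desired accuracy. This paper addresses that question for functions on the space $\DD$ of persistence diagrams with the bottleneck distance $d_B$.

A persistence diagram summarizes the homology of a filtered space by a multiset of (birth, death) pairs in the wedge $\W=\{(x_1,x_2):0\le x_1<x_2\}$. Diagrams do not form a vector space, so they are usually converted to vectors before any learning takes place. One of the simplest conversions fixes a continuous, compactly supported \emph{template} $f$ on $\W$ and records the number $\nu_f(D)=\sum_{x\in D}f(x)$. The main theorem of Perea, Munch and Khasawneh \cite{PMK} says that the models
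\begin{equation}\label{eq:model}
D\longmapsto p\big(\nu_{f_1}(D),\dots,\nu_{f_N}(D)\big),\qquad p\text{ a polynomial},
\end{equation}
approximate every continuous function on every compact set $\Sc\subset\DD$. The proof is an application of the Stone--Weierstrass theorem, and gives no information on $N$ or $\deg p$.

\textbf{Our goal} is to replace this density statement by matching upper and lower bounds. We ask (1) how many templates are needed for a given accuracy, (2) what degree is needed, and (3) how much of the compactness hypothesis is necessary.

\subsection{Our contribution}

The answers depend on two counts. Fix a scale $t>0$ and consider only points of persistence greater than $t$. Let $M$ be the largest number of such points in a diagram of $\Sc$. Let $P$ be the largest number of cells of the $t\times t$ grid occupied by such points in a diagram of $\Sc$. Then $P\le M$, and $P$ may be finite when $M$ is not.

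Our first contribution is the main theorem, Theorem~\ref{thm:main}. If the points in question lie in a bounded region, then there are $8P+1$ templates such that every $F:\Sc\to\R$ is within $\frac12\omega_F(2t)$ of a continuous function of their features. Here $\omega_F$ is the modulus of continuity. The templates do not depend on $F$, and $\Sc$ need not be compact. If $M$ is finite and $F$ is bounded, we obtain a model \eqref{eq:model} with an explicit degree bound that is linear in $M$. Theorem~\ref{thm:lowerN} shows that the order $P$ is optimal for every $\Sc$, once deletions and small displacements of points are allowed.

Our second contribution is an exact formula for the degree. With more templates, degree $M$ is enough (Theorem~\ref{thm:degree}). If $\Sc$ is compact and closed under deleting points, then the worst-case error for $1$-Lipschitz functions and polynomials of degree $k$ equals
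\[
\tfrac14\,\sup_{D\in\Sc}\big(\text{the $(k+1)$-st largest persistence in }D\big)
\]
(Theorem~\ref{thm:exact}). For sets closed under deleting points we also prove a converse to the theorem of \cite{PMK}: the models \eqref{eq:model} approximate all Lipschitz functions only if the set is relatively compact. With continuous outer functions, exactly one of the three conditions characterizing relative compactness can be dropped (Theorem~\ref{thm:converse}).

Finally, we compute rates on two families. For diagrams in the unit square with at most $s^{-a}$ points of persistence greater than $s$, the optimal number of templates for accuracy $\varepsilon$ has order
\[
\varepsilon^{-a}\quad(0<a\le1),\qquad\qquad \varepsilon^{-2a/(a+1)}\quad(a\ge1)
\]
(Theorem~\ref{thm:power}). For $a>1$ this is polynomially smaller than both the number $\varepsilon^{-a}$ of relevant points and the size $\varepsilon^{-2}$ of a full grid. For diagrams with at most $n$ points, where $n\ge2$, and a fixed number $N\ge16n$ of templates, the optimal error decays with the degree as $k^{-\Theta(N/n)}$ (Theorem~\ref{thm:tradeoff}).

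\subsection{Related work}

Earlier results fall into two groups. The first concerns persistence diagrams. The density theorem of \cite{PMK} was extended to Radon measures by Elchesen, Hartsock, Perea and Rask \cite{EHPR}, again without rates. Polanco and Perea \cite{PP} select templates from data, and Bubenik and Ross \cite{BR} build an injective vectorization from infinitely many piecewise linear functions. The quantitative results closest to ours assume a bound on the number of points. These include the explicit distortion estimates of Mitra and Virk \cite{MV}, the work of Bagchi, Majhi, Mitra and Virk on additive landmark maps \cite{BMMV}, and the regression rates of Aggarwal, Nichols and Turner \cite{ANT}.

The second group concerns Deep Sets \cite{Zaheer}, that is, models $\rho(\sum_i\Phi(x_i))$ on multisets of $n$ points in $\R^d$. For $d=1$, universality requires exactly $n$ features \cite{Wagstaff}. In general $2nd+1$ suffice \cite{DG}, and Syed, Nambiar and Siegel \cite{SNS} proved that $d(n-1)$ are necessary. In the plane, $2n$ features suffice by the classical use of complex symmetric functions; see \cite{DF} for this idea on diagrams. For fixed $n$, Siegel, Hordan, Lawrence, Syed and Dym \cite{SHLSD} give rates in terms of network size, and \cite{BDOT} treats polynomial approximation of symmetric functions. These feature counts grow linearly with the number of points. Theorem~\ref{thm:main} replaces that number by the occupancy $P$. When the two are comparable our constant is worse, and what we add is the control of the degree.

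Several of our tools are borrowed. Lemma~\ref{lem:matrix} is a version of the net argument of compressed sensing \cite{BDDW}; sparse recovery was combined with transport distances in \cite{IP}. Lemma~\ref{lem:kernel} uses the generalized Jackson kernel \cite{DL}, and the construction in Theorem~\ref{thm:degree} is modelled on Bernstein polynomials. Lemma~\ref{lem:cube} is a metric version of the Borsuk--Ulam argument of \cite{SNS}, from which we take the idea of reserving some points as labels. The use of parity to bound degree goes back to Minsky and Papert \cite{MP}, and the counting of sign patterns to Warren \cite{Warren}.

\subsection{Outline}

Section~\ref{sec:basics} fixes notation. In Section~\ref{sec:linear} we construct a short list of templates that determines a diagram up to a prescribed bottleneck error. The approximation theorems are proved in Section~\ref{sec:approx} and their converses in Section~\ref{sec:lower}. Section~\ref{sec:examples} treats the two families above, and Section~\ref{sec:discussion} lists what remains open.

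\section{Basics}\label{sec:basics}

\subsection{Diagrams and templates}

For $x=(x_1,x_2)$ put $\pers(x)=x_2-x_1$, and let $\W^t=\{x\in\W:\pers(x)>t\}$. A \textbf{persistence diagram} is a multiset $D$ in $\W$ such that $\Mult(D,\W^t)$, the number of its points in $\W^t$, is finite for every $t>0$. Points are always counted with multiplicity. A partial matching between two diagrams is a \textbf{$\delta$-matching} if matched points are at $\ell^\infty$ distance less than $\delta$ and unmatched points have persistence less than $2\delta$. The \textbf{bottleneck distance} is the infimum of the $\delta$ for which a $\delta$-matching exists.

A \textbf{template} is an element of $C_c(\W)$. For $\ff=(f_1,\dots,f_N)$ we write $\nu_\ff=(\nu_{f_1},\dots,\nu_{f_N})$. A \textbf{template system} is a set $\TT$ of templates such that the functions $\nu_f$, $f\in\TT$, separate the points of $\DD$. The result we improve is the following.

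\begin{theorem}[\cite{PMK}]\label{thm:PMK}
Let $\TT$ be a template system, $\CC\subset\DD$ compact, $F:\CC\to\R$ continuous and $\varepsilon>0$. There are $N$, templates $f_1,\dots,f_N\in\TT$ and a polynomial $p$ with $|F-p\circ\nu_\ff|<\varepsilon$ on $\CC$.
\end{theorem}

\subsection{Multiplicity and occupancy}

Throughout, $\Sc$ is a nonempty subset of $\DD$. A \textbf{$t$-cell} is a square $[it,(i+1)t)\times[jt,(j+1)t)$ with $i,j\in\Z$.

\begin{definition}
The \textbf{multiplicity} and the \textbf{occupancy} of $\Sc$ at scale $t>0$ are
\[
M(\Sc,t)=\sup_{D\in\Sc}\Mult(D,\W^t),\qquad
P(\Sc,t)=\sup_{D\in\Sc}\#\{t\text{-cells meeting }D\cap\W^t\}.
\]
We call $\Sc$ \textbf{$(t,L)$-confined} if $D\cap\W^t\subset[0,L]^2$ for all $D\in\Sc$, and \textbf{confined} if for each $t>0$ this holds for some $L>0$. We call $\Sc$ \textbf{hereditary} if it contains every sub-multiset of each of its members.
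\end{definition}

If $\Sc$ is $(t,L)$-confined, then $P(\Sc,t)\le\min\{M(\Sc,t),(L/t+1)^2\}$. In the language of \cite{PMK}, confined means bounded and off-diagonally birth bounded, while finiteness of every $M(\Sc,t)$ means uniformly off-diagonally finite. Their compactness criterion therefore reads as follows.

\begin{theorem}[\cite{PMK}]\label{thm:compact}
A set $\Sc\subset\DD$ is relatively compact if and only if it is confined and $M(\Sc,t)<\infty$ for all $t>0$.
\end{theorem}

\subsection{Approximation errors}

For $F:\Sc\to\R$ let $\osc F=\sup F-\inf F$ and
\[
\omega_F(\delta)=\sup\{|F(D)-F(D')|:D,D'\in\Sc,\ d_B(D,D')\le\delta\}.
\]
Suppose $\omega_F(\delta)<\infty$ and $\mathcal A\subset\Sc$ is nonempty with diameter at most $\delta$. Then the number $\midp(F,\mathcal A)=\frac12(\sup_{\mathcal A}F+\inf_{\mathcal A}F)$ satisfies
\begin{equation}\label{eq:mid}
|F(D)-\midp(F,\mathcal A)|\le\tfrac12\omega_F(\delta)\qquad(D\in\mathcal A).
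\end{equation}

\begin{definition}
With $F$ ranging over the $1$-Lipschitz functions on $\Sc$ and $\ff$ over $C_c(\W)^N$, put
\[
E_{N,k}(\Sc)=\sup_F\ \inf_{\ff,\ \deg p\le k}\ \sup_{\Sc}|F-p\circ\nu_\ff|,\qquad
E^*_N(\Sc)=\sup_F\ \inf_{\ff,\ \rho}\ \sup_{\Sc}|F-\rho\circ\nu_\ff|.
\]
Here $\deg$ is total degree and $\rho:\R^N\to\R$ is an arbitrary function. The subscript $\infty$ means that any finite value is allowed.
\end{definition}

Clearly $E^*_N\le E_{N,k}$. As in Theorem~\ref{thm:PMK}, the templates may depend on $F$, so lower bounds on these errors apply to adaptive choices as well. A real $1$-Lipschitz function on a subset of a metric space extends to a $1$-Lipschitz function on the whole space (McShane's theorem). Hence both errors are monotone in $\Sc$.

\section{Linearizing $\DD$ at a Fixed Scale}\label{sec:linear}

We first record a diagram by its weights on a grid. Since the number of points in a set is an integer, approximate knowledge of these weights is enough to produce a matching. We then compress the weights, using the fact that few of them are nonzero.

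\subsection{Grid templates}

Fix $t,L>0$ and an integer $m\ge1$, and let $h=t/m$. For $v\in h\Z^2$ define
\[
\varphi_v(x)=\prod_{i=1}^2\max\{0,\,1-|x_i-v_i|/h\}.
\]
These functions sum to $1$ on $\R^2$. If $\varphi_v(x)>0$, then $\|x-v\|_\infty<h$ and $|\pers(x)-\pers(v)|<2h$. We keep only the vertices in
\[
V=\{v\in h\Z^2: v_1\ge0,\ v_2<L+h,\ \pers(v)\ge t+2h\},\qquad |V|\le\tfrac12(L/h+2)^2 .
\]

\begin{lemma}\label{lem:grid}
For each $v\in V$, the restriction of $\varphi_v$ to $\W$ is a template that vanishes outside $\W^t$. If $\varphi_v(x)$ and $\varphi_v(y)$ are positive, then $\|x-y\|_\infty<2h$. If $x\in[0,L]^2$ and $\pers(x)\ge t+3h$, then $\sum_{v\in V}\varphi_v(x)=1$.
\end{lemma}

\begin{proof}
The first two claims follow from the inequalities above. For the third, any $v\in h\Z^2$ with $\varphi_v(x)>0$ has $v_1>-h$, $v_2<L+h$ and $\pers(v)>t+h$. Since $v_1$ and $\pers(v)-t$ are multiples of $h$, we get $v\in V$.
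\end{proof}

\subsection{From weights to matchings}

For the rest of this section take $m=1$, so that $h=t$, and write $c(D)=(\nu_{\varphi_v}(D))_{v\in V}$.

\begin{lemma}\label{lem:hall}
Let $\Sc$ be $(t,L)$-confined and $D,D'\in\Sc$. If $\|c(D)-c(D')\|_1<1$, then $d_B(D,D')\le2t$.
\end{lemma}

\begin{proof}
Form the finite bipartite graph on the points of $D\cap\W^t$ and $D'\cap\W^t$, with an edge between points at distance less than $2t$. Let $Y$ and $Y'$ be the sets of points of persistence at least $4t$ on the two sides.

Take $A\subset Y$, let $B$ be its set of neighbors, and let $U$ be the set of $v\in V$ with $\varphi_v(x)>0$ for some $x\in A$. By Lemma~\ref{lem:grid}, every $y\in D'$ with $\varphi_v(y)>0$ for some $v\in U$ belongs to $B$. Therefore
\[
|A|=\sum_{x\in A}\sum_{v\in U}\varphi_v(x)\le\sum_{v\in U}c_v(D)<1+\sum_{v\in U}c_v(D')\le1+|B|.
\]
As $|A|$ and $|B|$ are integers, $|A|\le|B|$. By Hall's theorem some matching covers $Y$, and by symmetry some matching covers $Y'$. The Mendelsohn--Dulmage theorem \cite{MD} says that in this situation a single matching of the graph covers $Y\cup Y'$. It is a $2t$-matching between $D$ and $D'$.
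\end{proof}

\subsection{Compressing the weights}

\begin{lemma}\label{lem:matrix}
Let $G\ge1$ and $N>r\ge1$ be integers, and put $\tau=\frac1{2r}(17G)^{-r/(N-r)}$. There is an $N\times G$ matrix $A$ with entries in $[-1,1]$ such that $\|Au\|_\infty>\tau\|u\|_1$ for every nonzero $u\in\R^G$ with at most $r$ nonzero entries.
\end{lemma}

\begin{proof}
Since $\tau$ is decreasing in $r$, we may assume $r\le G$. There are at most $(eG/r)^r$ coordinate subspaces of dimension $r$. In the $\ell^1$ unit sphere of each, choose a $\tau$-net for the $\ell^1$ norm with at most $(3/\tau)^r$ points.

Let the entries of $A$ be independent and uniform on $[-1,1]$. A net point $u$ has an entry with $|u_j|\ge1/r$. Conditionally on the entries of $A$ outside column $j$, each coordinate of $Au$ is uniform on an interval of length at least $2/r$. Hence $\|Au\|_\infty\le2\tau$ has probability at most $(2r\tau)^N$. The probability that this happens at some net point is at most
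\[
\Big(\frac{3eG}{r\tau}\Big)^r(2r\tau)^N=(6eG)^r(2r\tau)^{N-r}=(6e/17)^r<1 .
\]
Fix $A$ for which it happens at none. If $u$ has at most $r$ nonzero entries and $\|u\|_1=1$, choose a net point $u'$ with $\|u-u'\|_1\le\tau$. Then $\|Au\|_\infty\ge\|Au'\|_\infty-\|u-u'\|_1>\tau$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $t,L>0$, let $P\ge1$ and $N>8P$ be integers, and put
\begin{equation}\label{eq:Lambda}
\Lambda=(3L/t+6)^{16P/(N-8P)},\qquad \tau=\frac1{16P\Lambda}.
\end{equation}
There are templates $f_1,\dots,f_N$, with $|f_i|\le1$ and $f_i=0$ outside $\W^t$, that have the following property. If $\Sc$ is $(t,L)$-confined, $P(\Sc,t)\le P$ and $D,D'\in\Sc$, then
\[
\|\nu_\ff(D)-\nu_\ff(D')\|_\infty\le\tau\quad\Longrightarrow\quad d_B(D,D')\le2t .
\]
\end{proposition}

\begin{proof}
If $V$ is empty, take $f_i=0$ and apply Lemma~\ref{lem:hall}. Otherwise let $A$ be given by Lemma~\ref{lem:matrix} with $G=|V|$ and $r=8P$. Since $17G\le(3L/t+6)^2$, the conclusion of that lemma holds with the $\tau$ of \eqref{eq:Lambda}. Put $f_i=\sum_{v\in V}A_{iv}\varphi_v$, so that $|f_i|\le1$ and $\nu_\ff(D)=Ac(D)$.

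A point in a $t$-cell contributes only to the weights at the four corners of that cell. Hence $u=c(D)-c(D')$ has at most $8P$ nonzero entries. If $\|Au\|_\infty\le\tau$, it follows that $\|u\|_1<1$, and Lemma~\ref{lem:hall} applies.
\end{proof}

\section{Approximating Functions on Persistence Diagrams}\label{sec:approx}

\subsection{Approximation with few templates}

We can now state the main theorem. Logarithms without a subscript are natural.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Sc\subset\DD$ be $(t,L)$-confined, let $P\ge1$ be an integer with $P(\Sc,t)\le P$, and let $N>8P$. There are templates $f_1,\dots,f_N$, depending only on $t,L,P,N$, such that the following hold for every $F:\Sc\to\R$.
\begin{enumerate}
\item[(a)] If $\omega_F(2t)<\infty$, there is a continuous $\rho:\R^N\to\R$ with
\[
\sup_{\Sc}|F-\rho\circ\nu_\ff|\le\tfrac12\omega_F(2t).
\]
\item[(b)] Suppose $F$ is bounded and $M(\Sc,t)\le M$ for an integer $M\ge1$. For every $\eta\in(0,1)$ there is a polynomial $p$ with
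\[
\sup_{\Sc}|F-p\circ\nu_\ff|\le\tfrac12\omega_F(2t)+\eta\,\osc F
\]
and
\[
\deg p\le896\,NMP\,(3L/t+6)^{16P/(N-8P)}\,\lceil\log(N/\eta)\rceil .
\]
\end{enumerate}
\end{theorem}

For example, when $N=16P$ the factor involving $L/t$ is $(3L/t+6)^2$. When $N\ge8P+16P\log(3L/t+6)$ it is at most $e$. The proof needs one lemma on trigonometric polynomials.

\begin{lemma}\label{lem:kernel}
For $0<\delta\le1$ and an integer $\ell\ge2$, there is an even trigonometric polynomial $K\ge0$ of degree at most $14\ell/\delta$ with $\int_{-\pi}^{\pi}K=1$ and $\int_{\delta\le|\theta|\le\pi}K\le e^{-\ell}$.
\end{lemma}

\begin{proof}
Let $n=\lceil14/\delta\rceil$ and
\[
K_0(\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^{2\ell},
\]
an even trigonometric polynomial of degree $\ell(n-1)\le14\ell/\delta$. Since $2s/\pi\le\sin s\le s$ on $[0,\pi/2]$, we have $K_0\ge(2/\pi)^{2\ell}$ for $|\theta|\le\pi/n$, and $K_0\le(\pi/(n|\theta|))^{2\ell}$ for $0<|\theta|\le\pi$. Thus $K=K_0/\int_{-\pi}^\pi K_0$ satisfies
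\[
\int_{\delta\le|\theta|\le\pi}K\le\frac{2\delta\,(\pi/(n\delta))^{2\ell}}{(2\pi/n)(2/\pi)^{2\ell}}
=\frac\pi2\Big(\frac{\pi^2}{2n\delta}\Big)^{2\ell-1}\le\frac\pi2e^{1-2\ell}\le e^{-\ell},
\]
where we used $\pi^2/28<1/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ff$, $\Lambda$ and $\tau$ from Proposition~\ref{prop:linear}.

(a) For $w\in\frac\tau4\Z^N$ let $\Sc_w=\{D\in\Sc:\|\nu_\ff(D)-w\|_\infty\le\tau/2\}$. By the proposition, $\Sc_w$ has diameter at most $2t$. Put $a_w=\midp(F,\Sc_w)$ if $\Sc_w$ is nonempty, and let $a_w$ be any value of $F$ otherwise. Define
\[
\rho(y)=\sum_w a_w\psi_w(y),\qquad \psi_w(y)=\prod_{i=1}^N\max\{0,\,1-4|y_i-w_i|/\tau\}.
\]
The $\psi_w$ form a locally finite partition of unity, so $\rho$ is continuous and $\inf F\le\rho\le\sup F$. Let $D\in\Sc$. If $\|y-\nu_\ff(D)\|_\infty\le\tau/4$ and $\psi_w(y)>0$, then $D\in\Sc_w$. By \eqref{eq:mid},
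\begin{equation}\label{eq:robust}
\|y-\nu_\ff(D)\|_\infty\le\tau/4\quad\Longrightarrow\quad|F(D)-\rho(y)|\le\tfrac12\omega_F(2t).
\end{equation}
Taking $y=\nu_\ff(D)$ proves (a).

(b) Let $K$ be given by Lemma~\ref{lem:kernel} with $\delta=\tau/(4M)$ and $\ell=\lceil\log(N/\eta)\rceil$. Note that $\ell\ge2$ because $N\ge9$. Writing $\cos\theta=(\cos\theta_1,\dots,\cos\theta_N)$, set
\[
g(\theta)=\int_{[-\pi,\pi]^N}\rho\big(M\cos(\theta-s)\big)\prod_{i=1}^NK(s_i)\,ds .
\]
In each variable, $g$ is an even trigonometric polynomial of degree at most $14\ell/\delta$. Hence $g(\theta)=p(M\cos\theta)$ for an algebraic polynomial $p$ of total degree at most $14N\ell/\delta=896\,NMP\Lambda\ell$.

Let $D\in\Sc$. Since $|f_i|\le1$ and $f_i$ vanishes outside $\W^t$, we have $\nu_\ff(D)\in[-M,M]^N$. Choose $\theta$ with $\nu_\ff(D)=M\cos\theta$. If $\|s\|_\infty\le\delta$, then \eqref{eq:robust} applies to $y=M\cos(\theta-s)$. The remaining $s$ have total weight at most $Ne^{-\ell}\le\eta$, and for them $|F(D)-\rho(y)|\le\osc F$. Integrating gives the error bound.
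\end{proof}

\subsection{Approximation with low degree}

With more templates, the degree can be lowered to the multiplicity itself.

\begin{theorem}\label{thm:degree}
Let $\Sc$ be $(t,L)$-confined with $M(\Sc,t)\le M$, where $M\ge0$ is an integer. Let $m\ge1$ be an integer and put $\delta=(1+3/m)\,t/2$. There are $N\le M^2(mL/t+2)^2$ templates, depending only on $t,L,M,m$, with the following property. For every $F:\Sc\to\R$ with $\omega_F(\delta)<\infty$ there is a polynomial $p$ with
\[
\deg p\le M,\qquad\sup_{\Sc}|F-p\circ\nu_\ff|\le\tfrac12\omega_F(\delta).
\]
\end{theorem}

\begin{proof}
We use the grid templates with $h=t/m$. Note that $2\delta=t+3h$ and $\delta\ge2h$. Given $D\in\Sc$, round the points of $X=D\cap\W^t$ independently: send $x$ to $v\in V$ with probability $\varphi_v(x)$, and erase it with the remaining probability. The outcome is a vector $\alpha\in\Z_{\ge0}^V$ of counts, with sum $|\alpha|\le M$. Let $b_\alpha(D)$ be its probability, and let $\Sc_\alpha=\{D\in\Sc:b_\alpha(D)>0\}$.

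We claim that $\Sc_\alpha$ has diameter at most $\delta$. Given $D,D'\in\Sc_\alpha$, fix a rounding of each that has positive probability and outcome $\alpha$. For each $v$, match the $\alpha_v$ points of $D$ sent to $v$ with those of $D'$. By Lemma~\ref{lem:grid}, matched points are at distance less than $2h\le\delta$. An unmatched point either lies outside $\W^t$ or was erased, and in both cases its persistence is less than $t+3h=2\delta$. This proves the claim. Summing over the $\alpha$ with $\Sc_\alpha$ nonempty, \eqref{eq:mid} gives
\[
\Big|F(D)-\sum_\alpha\midp(F,\Sc_\alpha)\,b_\alpha(D)\Big|\le\tfrac12\omega_F(\delta)\qquad(D\in\Sc).
\]

It remains to express $b_\alpha$ as a polynomial in template features. Introduce indeterminates $(z_v)_{v\in V}$ and put $u(x)=\sum_{v\in V}(z_v-1)\varphi_v(x)$. By independence, and since $|X|\le M$,
\[
\sum_\alpha b_\alpha(D)z^\alpha=\prod_{x\in X}(1+u(x))=\sum_{j=0}^Me_j,
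\]
where $e_j$ is the $j$-th elementary symmetric function of $(u(x))_{x\in X}$. By Newton's identities, $e_j$ is a polynomial of degree at most $j$, independent of $|X|$, in the power sums
\[
\sum_{x\in X}u(x)^i=\sum_{|\beta|=i}\frac{i!}{\beta!}\,(z-1)^\beta\,\nu_{\varphi^\beta}(D),\qquad1\le i\le j .
\]
Here $\beta$ is a multi-index and $\varphi^\beta=\prod_v\varphi_v^{\beta_v}$, which is a template vanishing outside $\W^t$. Comparing coefficients of $z^\alpha$ shows that, on $\Sc$, each $b_\alpha$ is a fixed polynomial of degree at most $M$ in the features $\nu_{\varphi^\beta}$ with $1\le|\beta|\le M$.

Finally, let $I=\lceil L/h\rceil+1\le L/h+2$. Each such $\varphi^\beta$ has the form $g_1(x_1)g_2(x_2)$, where $g_i$ is continuous on $[0,\infty)$, vanishes on $[Ih,\infty)$, and is a polynomial of degree at most $M$ on each grid interval. Such functions $g_i$ form a space of dimension $MI$. So the $\varphi^\beta$ span a space of templates of dimension at most $(MI)^2$, and we take $\ff$ to be a basis of it. This linear change of variables does not raise the degree.
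\end{proof}

\subsection{Other template systems}

Call $\TT\subset C_c(\W)$ \textbf{spanning} if each template is a uniform limit of elements of $\operatorname{span}\TT$ whose supports lie in one compact subset of $\W$.

\begin{corollary}\label{cor:span}
Suppose $\TT$ is spanning and $\Sc$ is relatively compact. In Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:degree} one may take $f_1,\dots,f_N\in\operatorname{span}\TT$, with the same $N$ and the same degree, if the templates may depend on $F$ and the error bound is increased by an arbitrarily small amount.
\end{corollary}

\begin{proof}
If $f$ and $g$ are supported in $\W^s$, then $|\nu_f-\nu_g|\le M(\Sc,s)\|f-g\|_\infty$ on $\Sc$. Now use the uniform continuity of $p$ on bounded sets.
\end{proof}

A continuous function on a compact set is bounded and has $\omega_F(2t)\to0$ as $t\to0$. So the corollary contains Theorem~\ref{thm:PMK} for spanning systems.

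\begin{remark}
The system constructed in \cite{PMK} consists of those functions $f_{n,\mm}(x)=f(nx+\mm/n)$, with $n\ge1$ and $\mm\in\Z^2$, that are templates. It is spanning whenever the template $f$ vanishes on the axis $x_1=0$ and $\int f\ne0$. Indeed, extend $f$ by zero, and extend a given template $g$ to a continuous function with compact support in $\{x_1<x_2\}$. The Riemann sums $n^{-2}\sum_\mm f_{n,\mm}(x)$ converge to $\int f$ uniformly in $x$, and the corresponding sums for $|f|$ are bounded. Also $f_{n,\mm}$ is supported within $O(1/n)$ of $-\mm/n^2$. Hence $(n^2\int f)^{-1}\sum_\mm g(-\mm/n^2)f_{n,\mm}\to g$ uniformly, and for large $n$ all the terms are supported near the support of $g$.
\end{remark}

\begin{remark}
The degree bound fails for some template systems. Fix distinct $x,y\in\W$ and let $\TT=\{f\in C_c(\W):f(y)=\sqrt2f(x)\}$. This separates diagrams because $\sqrt2$ is irrational. But every model $H$ of degree one built from $\TT$ satisfies $H(\{y\})-H(\varnothing)=\sqrt2\,(H(\{x\})-H(\varnothing))$. So degree one does not suffice on $\{\varnothing,\{x\},\{y\}\}$, although $M=1$ there.
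\end{remark}

\section{The Need for Templates, Degree and Compactness}\label{sec:lower}

\subsection{The number of templates}

\begin{lemma}\label{lem:cube}
Let $Q_1,\dots,Q_q\subset\W$ be closed axis-parallel squares of side $\delta$, at pairwise $\ell^\infty$ distance at least $\delta$, all of whose points have persistence at least $2\delta$. Let $\CC$ be the set of diagrams consisting of one point from each square. If $N<2q-\log_2q-3$, then $E_N^*(\CC)\ge\delta/2$.
\end{lemma}

\begin{proof}
For $\delta'\le\delta$, a $\delta'$-matching between members of $\CC$ leaves no point unmatched and matches points within the same square. So $d_B$ on $\CC$ is the $\ell^\infty$ distance on $Q_1\times\dots\times Q_q$.

Let $j=\lceil\log_4(2q)\rceil$ and $n=q-j$. Since $2j<\log_2q+3$, we have $N\le2n-1$. Identify $Q_1\times\dots\times Q_n$ with $[0,\delta]^{2n}$ by a translation. The cube $Q_{n+1}\times\dots\times Q_q$ has $4^j\ge2n$ vertices; choose distinct vertices $\lambda_1,\dots,\lambda_{2n}$ as labels. Define
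\[
F(y,\lambda_i)=y_i\qquad\big(y\in[0,\delta]^{2n},\ 1\le i\le2n\big).
\]
Distinct labels are at distance $\delta$ and $F$ takes values in $[0,\delta]$, so $F$ is $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $\CC$.

For any $\ff$ we can write $\nu_\ff(y,\lambda)=\Phi(y)+\Psi(\lambda)$ with $\Phi:[0,\delta]^{2n}\to\R^N$ continuous. The boundary of $[0,\delta]^{2n}$ is a sphere of dimension $2n-1\ge N$. By the Borsuk--Ulam theorem it contains a point $y$ with $\Phi(y)=\Phi(\bar y)$, where $\bar y=(\delta,\dots,\delta)-y$. Choose $i$ with $y_i\in\{0,\delta\}$. The diagrams $(y,\lambda_i)$ and $(\bar y,\lambda_i)$ have the same features, while their values under $F$ differ by $\delta$. Any $\rho\circ\nu_\ff$ is therefore off by at least $\delta/2$ at one of them.
\end{proof}

On a finite set, one generic template separates all diagrams. A lower bound valid for every $\Sc$ must therefore allow some perturbation. Let $\widehat\Sc_t$ consist of $\Sc$ together with all diagrams obtained as follows: take a sub-multiset of $D\cap\W^t$ for some $D\in\Sc$, and translate each of its points by its own vector in $[0,t/4]^2$.

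\begin{theorem}\label{thm:lowerN}
Let $\Sc$ be $(t,L)$-confined, with $P=P(\Sc,t)\ge1$. Then
\[
E^*_{32P+1}(\widehat\Sc_t)\le t,\qquad\text{whereas}\qquad E^*_N(\widehat\Sc_t)\ge t/8\quad\text{for all }N<P/2-\log_2P-3 .
\]
If $M(\Sc,t)<\infty$, then also $E_{32P+1,\infty}(\widehat\Sc_t)\le t$.
\end{theorem}

\begin{proof}
The points of one $t$-cell are moved into at most four. So $\widehat\Sc_t$ is $(t,L+t/4)$-confined, with occupancy at most $4P$ and multiplicity $M(\Sc,t)$ at scale $t$. It is bounded, so Lipschitz functions on it are bounded. The upper bounds follow from Theorem~\ref{thm:main}, letting $\eta\to0$ in part (b).

For the lower bound take $D\in\Sc$ such that $D\cap\W^t$ meets $P$ cells. Among these cells, some $q=\lceil P/4\rceil$ have indices $(i,j)$ in the same class modulo $2$. Choose a point of $D\cap\W^t$ in each. The chosen points $x^1,\dots,x^q$ are at pairwise distance greater than $t$. The squares $x^i+[0,t/4]^2$ satisfy the hypotheses of Lemma~\ref{lem:cube} with $\delta=t/4$, and the resulting set $\CC$ lies in $\widehat\Sc_t$. Finally, $2q-\log_2q\ge P/2-\log_2P$.
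\end{proof}

\subsection{The degree}

For $k\ge0$ let $\sigma_k(\Sc)=\inf\{t>0:M(\Sc,t)\le k\}$. This is the supremum over $D\in\Sc$ of the $(k+1)$-st largest persistence in $D$, taken to be $0$ if $D$ has at most $k$ points.

The extremal functions are parities. For $t>0$ and a diagram $D\subset\W^t$, which is necessarily finite, put $F_t(D)=(-1)^{|D|}t/4$. Two such diagrams of different cardinality are at distance at least $t/2$, because every partial matching between them leaves a point unmatched. Thus $F_t$ is $1$-Lipschitz, and we fix a $1$-Lipschitz extension to $\DD$.

\begin{lemma}\label{lem:parity}
If $\Sc$ is hereditary and $M(\Sc,t)>k$, then $\sup_{\Sc}|F_t-p\circ\nu_\ff|\ge t/4$ for every finite list $\ff$ of templates and every $p$ of degree at most $k$.
\end{lemma}

\begin{proof}
Some member of $\Sc$ contains points $x^1,\dots,x^{k+1}\in\W^t$, possibly repeated. For $a\in\{0,1\}^{k+1}$ let $D_a\in\Sc$ consist of the $x^i$ with $a_i=1$. The vector $\nu_\ff(D_a)$ is linear in $a$, so $p(\nu_\ff(D_a))$ is a polynomial in $a$ of degree at most $k$. Each of its monomials omits a variable, and hence $\sum_a(-1)^{|a|}p(\nu_\ff(D_a))=0$. On the other hand, $\sum_a(-1)^{|a|}F_t(D_a)=2^{k+1}t/4$. So the error is at least $t/4$ at some $D_a$.
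\end{proof}

\begin{theorem}\label{thm:exact}
If $\Sc$ is confined, then $E_{\infty,k}(\Sc)\le\sigma_k(\Sc)/4$ for all $k\ge0$. If $\Sc$ is also hereditary, then
\[
E_{\infty,k}(\Sc)=\tfrac14\,\sigma_k(\Sc).
\]
\end{theorem}

\begin{proof}
For $t>\sigma_k(\Sc)$, Theorem~\ref{thm:degree} with $M=k$ gives $E_{\infty,k}(\Sc)\le(1+3/m)t/4$ for every $m$. For $0<t<\sigma_k(\Sc)$ and hereditary $\Sc$, Lemma~\ref{lem:parity} gives $E_{\infty,k}(\Sc)\ge t/4$.
\end{proof}

\subsection{Compactness}

Three non-compact sets on which polynomial approximation fails are exhibited in \cite{PMK}. Among hereditary sets we can say exactly when approximation is possible.

\begin{theorem}\label{thm:converse}
Let $\Sc\subset\DD$ be hereditary.
\begin{enumerate}
\item[(a)] Every Lipschitz function on $\Sc$ is a uniform limit of functions $p\circ\nu_\ff$, with $p$ a polynomial, if and only if $\Sc$ is relatively compact.
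\item[(b)] Every Lipschitz function on $\Sc$ is a uniform limit of functions $\rho\circ\nu_\ff$, with $\rho$ continuous, if and only if $\Sc$ is confined.
\end{enumerate}
Both statements remain true with ``uniformly continuous'' in place of ``Lipschitz''.
\end{theorem}

\begin{proof}
Sufficiency, for uniformly continuous $F$, follows from Theorem~\ref{thm:main} with $t,\eta\to0$. In case (a) we also use Theorem~\ref{thm:compact} and the fact that $F$ is bounded, since $\Sc$ is totally bounded.

Suppose $\Sc$ is not confined. Then there are $t>0$ and points $x^n\in\W^t$ tending to infinity such that $\{x^n\}\in\Sc$. Also $\varnothing\in\Sc$. For any $\ff$ we have $\nu_\ff(\{x^n\})=0=\nu_\ff(\varnothing)$ for large $n$, whereas $F_t(\varnothing)-F_t(\{x^n\})=t/2$. So $F_t$ is at distance at least $t/4$ from every $\rho\circ\nu_\ff$. This proves necessity in (b).

If $\Sc$ is confined but not relatively compact, then $M(\Sc,t)=\infty$ for some $t$. By Lemma~\ref{lem:parity}, $F_t$ is at distance at least $t/4$ from every $p\circ\nu_\ff$. This completes (a).
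\end{proof}

\section{Example Classes of Diagrams}\label{sec:examples}

\subsection{Power-law multiplicity}

For $a>0$ let
\[
\KK_a=\{D\in\DD:D\subset[0,1]^2,\ \Mult(D,\W^s)\le s^{-a}\text{ for all }s>0\}.
\]
This set is hereditary and relatively compact. Up to a constant factor, the bound with $a=d$ is satisfied by sublevel set diagrams of Lipschitz functions on a compact Riemannian $d$-manifold \cite{CEHM}.

\begin{theorem}\label{thm:power}
Let $\gamma=\min\{a,\,2a/(a+1)\}$.
\begin{enumerate}
\item[(a)] $E_{\infty,k}(\KK_a)=\frac14(k+1)^{-1/a}$ for every $k\ge0$.
\item[(b)] There is $c_a>0$ such that, for all sufficiently small $\varepsilon>0$,
\[
c_a\varepsilon^{-\gamma}\le\min\{N:E^*_N(\KK_a)\le\varepsilon\}\le\min\{N:E_{N,\infty}(\KK_a)\le\varepsilon\}\le40\,\varepsilon^{-\gamma}+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $M(\KK_a,t)\le k$ for $t>(k+1)^{-1/a}$, and $\KK_a$ contains the diagram made of $k+1$ copies of $(0,(k+1)^{-1/a})$. So $\sigma_k(\KK_a)=(k+1)^{-1/a}$, and Theorem~\ref{thm:exact} applies.

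(b) Let $0<t\le s\le1$. The set $\{x\in[0,1]^2:t<\pers(x)\le s\}$ meets at most $(1/t+1)(s/t+1)\le4s/t^2$ of the $t$-cells. A diagram in $\KK_a$ has at most $s^{-a}$ points above this strip. Hence
\[
P(\KK_a,t)\le s^{-a}+4s/t^2 .
\]
For $a\ge1$, the choice $s=t^{2/(a+1)}$ gives $P(\KK_a,t)\le5t^{-\gamma}$. For $a\le1$ we simply use $P(\KK_a,t)\le M(\KK_a,t)\le t^{-a}$. The upper bound now follows from Theorem~\ref{thm:main}(b) with $t=\varepsilon$ and $\eta\to0$.

For the lower bound put $\delta=3\varepsilon$ and $s=\max\{10\delta,\delta^{2/(a+1)}\}$, with $\varepsilon$ so small that $s\le1/4$. Consider the squares $2\delta(i,j)+[0,\delta]^2$ for integers $i,j$ with
\[
0\le i\le\frac1{4\delta},\qquad2\le j-i\le\frac{s-\delta}{2\delta}.
\]
They lie in $[0,1]^2$, are at pairwise distance at least $\delta$, and their points have persistence in $[3\delta,s]$. Since $s\ge10\delta$, there are at least $s/(16\delta^2)$ of them. Keep $q=\lfloor\min\{s^{-a},s/(16\delta^2)\}\rfloor$ of these squares. A diagram with at most $s^{-a}$ points in $[0,1]^2$, each of persistence at most $s$, belongs to $\KK_a$. So Lemma~\ref{lem:cube} gives $E^*_N(\KK_a)\ge\delta/2>\varepsilon$ whenever $N<2q-\log_2q-3$.

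If $a\ge1$, then $\delta^{2/(a+1)}\le s\le10\,\delta^{2/(a+1)}$, and $q$ has order $\delta^{-2a/(a+1)}$. If $a<1$, then $s=10\delta$, and $q$ has order $\delta^{-a}$. In both cases $q$ has order $\varepsilon^{-\gamma}$.
\end{proof}

For $a=2$, for instance, the optimal number of templates has order $\varepsilon^{-4/3}$. A full grid and a bound linear in the number of relevant points both give $\varepsilon^{-2}$.

\subsection{A bounded number of points}

Let $\DD^{(n)}$ be the set of diagrams in $[0,1]^2$ with at most $n$ points. Here $O(n)$ templates suffice for any accuracy, and so does degree $n$. The next theorem shows that these cannot be had together, and that the power of $L/t$ in Theorem~\ref{thm:main}(b) has an exponent of the right order when $N\ge16P$.

We use Warren's theorem \cite{Warren}: if $R\ge w$, then $R$ real polynomials of degree at most $d$ in $w$ variables realize at most $(4edR/w)^w$ sign patterns in $\{-,+\}^R$.

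\begin{theorem}\label{thm:tradeoff}
Fix $n\ge2$ and $N>8n$. There are $c,C>0$, depending only on $n$ and $N$, such that for all sufficiently large $k$,
\[
c\,(k^N\log k)^{-1/(2n)}\le E_{N,k}(\DD^{(n)})\le C\Big(\frac{\log k}{k}\Big)^{(N-8n)/(16n)}.
\]
\end{theorem}

\begin{proof}
Let $\beta=(N-8n)/(16n)$. A $1$-Lipschitz function on $\DD^{(n)}$ has oscillation at most $1/2$. Theorem~\ref{thm:main}(b), with $P=M=n$, $L=1$ and $\eta=t\le1/2$, gives error at most $3t/2$ with degree $O(t^{-1/\beta}\log(1/t))$. This degree is at most $k$ if $t$ is a large enough constant multiple of $(\log k/k)^\beta$, which proves the upper bound.

For the lower bound, let $g$ be a large integer and $\delta=1/g$. The set
\[
Z=\{(i\delta,j\delta):i,j\in\Z,\ 0\le i,\ i+2\le j\le g\}
\]
has $G=g(g-1)/2$ points. Its $R=\binom Gn$ subsets of size $n$ are diagrams at pairwise distance at least $\delta$. So every assignment of values $\pm\delta/2$ to them is $1$-Lipschitz.

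Suppose $E_{N,k}(\DD^{(n)})<\delta/2$. Then the models $p\circ\nu_\ff$ realize all $2^R$ sign patterns on these diagrams. The $R$ values of a model are polynomials of degree at most $k+1$ in the values of $\ff$ on $Z$ and the coefficients of $p$. The number of these variables is $w=NG+\binom{N+k}N$. Put $u=R/w$. If $u\ge1$, Warren's theorem gives $2^u\le4e(k+1)u\le8e(k+1)2^{u/2}$. So in all cases $u\le2\log_2(8e(k+1))$, that is,
\begin{equation}\label{eq:warren}
\binom Gn\le2\Big(NG+\binom{N+k}{N}\Big)\log_2\big(8e(k+1)\big).
\end{equation}
Take $g=\lceil C_1(k^N\log k)^{1/(2n)}\rceil$. For large $k$, the left side of \eqref{eq:warren} is at least $c_nC_1^{2n}k^N\log k$, with $c_n>0$ depending only on $n$. Since $n\ge2$, we have $G\log k=o(k^N\log k)$. Hence the right side is at most $C_Nk^N\log k$ for large $k$, with $C_N$ independent of $C_1$. For $C_1$ large this is a contradiction, and so $E_{N,k}(\DD^{(n)})\ge1/(2g)$.
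\end{proof}

\section{Discussion}\label{sec:discussion}

The two resources of a template model respond to different properties of the data. The number of templates is governed by how many locations a diagram occupies at the working resolution. The degree is governed by how many significant points it has. Unbounded multiplicity obstructs polynomial approximation, but it causes no difficulty once the outer function is allowed to be continuous.

Our results have three limitations. First, the bounds on the number of templates match only up to constant factors, both in $N$ and in the accuracy. Second, $N$ and the degree are each optimized with the other unrestricted. For the joint problem we have the bound of Theorem~\ref{thm:main}(b), but we have not shown that its factor $NP$ is needed, and the exact exponent in Theorem~\ref{thm:tradeoff} is open. Third, the results concern worst-case approximation. We have not studied how well these models can be fitted from samples, and we report no experiments.

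\end{document}
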